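\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\co}{\colon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hS}{\widehat{\Sigma}}

\begin{document}
\title[Nearly Euclidean branch data]{Periods, elementary divisors and\\
the realization of nearly Euclidean branch data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Branch data over the sphere are \emph{nearly
Euclidean}, or almost regular, if they differ in boundedly many
entries from the data of a covering of a Euclidean orbifold by a
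torus.  For every genus and every list of irregular entries, we decide
whether such data are realizable in infinitely many degrees.  This
settles a problem of K\"onig, Leitner and Neftin.  In positive genus
we show that all sufficiently large admissible degrees occur, with
exactly six exceptional families.  In genus zero the same conclusion
holds if there are at least four irregular entries and each partition
has greatest common divisor $1$.
\end{abstract}

\subjclass[2020]{Primary: 57M12; Secondary: 30F30, 11E20}

\keywords{Hurwitz existence problem, branched covering, Euclidean
orbifold}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Hurwitz existence problem asks which lists of partitions of an
integer $d$ arise as the local degrees of a degree $d$ branched
covering $X\to S^2$, with $X$ closed, connected and oriented.  The
Riemann--Hurwitz formula gives a necessary condition, which is not
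sufficient \cite{eks}.  Many known exceptions are close to the branch
data of a covering of a Euclidean orbifold by a torus.  This paper
treats the data of that kind.

A special case appears in the work of Floyd, Parry and Pilgrim \cite{fpp}
on nearly Euclidean Thurston (NET) maps.  They lift such a map to the
plane, where it becomes a pair of lattices with finitely many marked
classes, and they read its branch data from the parities of the two
elementary divisors.  The one restriction which is not obvious, that
$4$ divides the degree in a certain case, arises because the smaller
elementary divisor is then even.  A similar divisor appears for
coverings with arbitrary irregular entries.

We begin with the terminology.

\begin{itemize}
  \item A \emph{signature} is a list $(k_1,\dotsc,k_r)$ of positive
integers with $\sum(1-1/k_j)=2$.  Apart from entries equal to $1$, it
is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.  We set
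$k=\max k_j$.  \vskip 0.1in
  \item A \emph{pattern} $\cP$ is a signature together with positive
integers $e_1,\dotsc,e_n$, the \emph{irregular entries}.  Each $e_i$
is assigned to an index $j(i)$, and $e_i\ne k_{j(i)}$.  We set
$\theta_i=e_i/k_{j(i)}$, and we let $n'$ be the number of $\theta_i$
which are not integers.  \vskip 0.1in
  \item A degree $d$ is \emph{admissible} if for every $j$ the entries
assigned to $j$ can be completed by copies of $k_j$ to a partition of
$d$.  The resulting list of partitions is $\cP(d)$.  We require that
admissible degrees exist.  They are then all large integers in one
residue class modulo $k$.  \vskip 0.1in
  \item The Riemann--Hurwitz formula for $\cP(d)$ reads
\begin{equation}\label{eq:rh}
\sum_{i=1}^n(\theta_i-1)=2g-2.
\end{equation}
We require that the \emph{genus} $g$ so defined be a nonnegative
integer.  \vskip 0.1in
  \item An admissible degree $d$ is \emph{realizable} if some branched
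covering of the sphere has the partitions $\cP(d)$ over $r$ points and
is unbranched elsewhere.
\end{itemize}

We write $[1,3,2^*]$ for a partition with $k_j=2$ and irregular entries
$1$ and $3$, and we omit partitions $[1^*]$.

K\"onig, Leitner and Neftin \cite{kln} call such families almost
regular.  They posed the problem of which families of genus $0$ and
$1$ are realizable in infinitely many degrees, and they solved it when
the irregular entries are small.  The next two theorems solve it for
all entries and all genera.  In most cases they also determine all
large realizable degrees.

\begin{thm}\label{thm:positive} Let $\cP$ be a pattern of genus
$g\ge1$.  If $\cP$ is not in Table~\ref{tab:exc}, then every
sufficiently large admissible degree is realizable.  Patterns
\textup{(A)--(E)} have no realizable degree.  Every realizable degree
of \textup{(F)} is a multiple of $12$, and every sufficiently large
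multiple of $12$ is realizable.
\end{thm}

\begin{table}[h]
\begin{center}
\begin{tabular}{c|l|c}
 & pattern & genus\\ \hline
(A) & $[1,3,2^*]\ [2^*]\ [2^*]\ [2^*]$ & 1\\
(B) & $[2,4,3^*]\ [3^*]\ [3^*]$ & 1\\
(C) & $[2^*]\ [3,5,4^*]\ [4^*]$ & 1\\
(D) & $[2^*]\ [3^*]\ [5,7,6^*]$ & 1\\
(E) & $[3,5,2^*]\ [2^*]\ [2^*]\ [2^*]$ & 2\\
(F) & $[2^*]\ [3^*]\ [3,9,6^*]$ & 1
\end{tabular}
\end{center}
\caption{The exceptional patterns of positive genus}
\label{tab:exc}
\end{table}

\begin{thm}\label{thm:zero} Let $\cP$ be a pattern of genus $0$.
\begin{enumerate}
  \item There are infinitely many realizable degrees, except in the
following cases, where there are none.
\begin{enumerate}
  \item $k=4$, all entries of the partitions with $k_j>1$ are even,
and the admissible degrees are congruent to $2$ modulo $4$.
  \item $k=6$, all entries of the partitions with $k_j=3,6$ are
divisible by $3$, and the partition with $k_j=2$ has exactly one odd
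entry.
  \item $k=6$, all entries of the partitions with $k_j=2,6$ are even,
and the partition with $k_j=3$ has exactly one entry not divisible by
$3$.
\end{enumerate}
  \item Suppose that $n\ge4$ and that, for every $j$, the greatest
common divisor of $k_j$ and the irregular entries assigned to $j$ is
$1$.  Then every sufficiently large admissible degree is realizable.
  \item If $n'\ge5$, then the set of realizable degrees differs by a
finite set from a union of residue classes modulo a power of $6$.
\end{enumerate}
\end{thm}

We do not make the thresholds explicit.  We also do not determine all
large realizable degrees for the genus $0$ patterns with $n'\le4$
which are not covered by statement 2.  Example~\ref{ex:powers} shows
that statement 3 fails for them.

\subsection*{An application} A conjecture attributed to Zieve predicts
that data satisfying the Riemann--Hurwitz formula are realizable if
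each partition has greatest common divisor $1$ and the least common
multiples of the partitions do not form a signature.  Our theorems
prove it for nearly Euclidean data of large degree.

\begin{cor}\label{cor:zieve} Fix $E$.  Consider all data $\cP(d)$ in
which the irregular entries have sum at most $E$ and each partition
has greatest common divisor $1$.  Outside the three families
\[
[1,3^*][1,3^*][1,3^*],\qquad [1,2^*][1,4^*][1,4^*],\qquad
[1,2^*][1,3^*][1,6^*],
\]
all but finitely many of them are realizable.
\end{cor}

The conjecture itself excludes these three families.

\subsection*{Earlier work} Pascali and Petronio \cite{pp} solved the
existence problem for coverings between Euclidean orbifolds.  This
includes the three families just listed and the branch data of NET
maps.  That (A)--(D) are not realizable is known from Izmestiev,
Kusner, Rote, Springborn and Sullivan \cite{ikrss} and Corvaja and
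Zannier \cite{cz}.  The case (E) is a consequence of \cite{ms}.  The
three obstructions in Theorem~\ref{thm:zero} are instances of a
familiar one, factorization through a power map; see \cite{eks,pep}.
For the patterns $[2^*][3^*][\dotsc,6^*]$ the problem is a version of
Eberhard's problem on vertex degrees of triangulations; see \cite{jj}.
Our main contribution is the existence statements.

The description of tiled surfaces as lattice points, with the number
of tiles given by an area form, is Thurston's \cite{t}.  Engel and
Smillie \cite{es} used it to count convex tilings of the sphere.
Eskin and Okounkov \cite{eo} and Engel \cite{e} proved that the
generating functions of our coverings are quasimodular.  That does not
by itself decide which coefficients vanish.

\subsection*{The method} A NET map is determined, as a covering, by a
sublattice, and its degree is the index.  For a general pattern the
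periods of a covering still form a sublattice, but the degree is the
value of a quadratic form on a lattice coset of higher rank.  The
smaller elementary divisor of the period lattice governs the
derivative of this form (Remark~\ref{remark:divisors}).  So the task
is to make that divisor prime to $2$ and $3$, in a direction in which
the degree varies linearly.  A local-global principle for quadratic
forms does the rest.

\subsection*{Outline} Section~\ref{sec:background} states the two
results which we quote.  Section~\ref{sec:periods} expresses the degree
in terms of periods.  Section~\ref{sec:reps} constructs periods with
prescribed reductions, and Section~\ref{sec:local} passes from
congruences to coverings.  Sections~\ref{sec:positive} and
\ref{sec:zero} prove Theorems~\ref{thm:positive} and \ref{thm:zero}.

\section{Background}\label{sec:background}

Fix a signature.  Let $\zeta=\exp(2\pi\ii/k)$, and let $\mu_k$ be the
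group which it generates.  Let $\Lambda=\bbZ[\ii]$ if $k=2,4$.  Let
$\Lambda=\bbZ[\omega]$ if $k=3,6$, where $\omega$ is a primitive cube
root of unity.  We normalize area, and the determinant of a pair of
vectors in $\bbC$, so that $\Lambda$ has covolume $1$.

Let $G=\Lambda\rtimes\mu_k$, acting on $\bbC$.  The quotient
$O=\bbC/G$ is a flat sphere of area $1/k$.  Choose distinct points
$y_1,\dotsc,y_r\in O$ with cone angles $2\pi/k_j$.  We call $k_j$ the
\emph{order} of $y_j$, and we let $Y_j\subseteq\bbC$ be its preimage.
We use three elementary facts.
\begin{itemize}
  \item The set $Y_j$ is a union of $k/k_j$ cosets of $\Lambda$.
  \item There are rotations $x_j\in G$ through $2\pi/k_j$ about points
of $Y_j$ with $x_1\dotsm x_r=1$.  The commutator subgroup of $G$
consists of the translations by $(1-\zeta)\Lambda$.
  \item If a prime $p$ divides $k$, then $p\Lambda$ is a power of a
prime ideal.  For $\xi\in\mu_k$, we have $1-\xi\in p\Lambda$ only when
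$\xi=1$, or when $\xi=-1$ and $p=2$.
\end{itemize}

A meromorphic $k$-differential is \emph{primitive} if it is not a
power of a differential of lower order.  Equivalently, the linear
holonomy of its flat metric is all of $\mu_k$.  The following theorem
is due to Masur and Smillie \cite{ms} for $k=2$ and to Gendron and
Tahar \cite{gt} in general.

\begin{thm}\label{thm:strata} Let $g\ge1$ and $k\ge2$.  Let
$m_1,\dotsc,m_n$ be nonzero integers greater than $-k$ with sum
$k(2g-2)$.  Some compact Riemann surface of genus $g$ carries a
primitive $k$-differential whose zeros and poles have exactly these
orders, except in the following cases, where none does.
\begin{enumerate}
  \item $g=1$, and the list is empty or is $(1,-1)$.
  \item $g=2$, $k=2$, and the list is $(4)$ or $(3,1)$.
\end{enumerate}
\end{thm}

The second quoted result is the local-global principle for quadratic
forms in at least four variables, with congruence conditions and in a
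cone.  For a lattice $M$ we write $M_p=M\otimes\bbZ_p$.

\begin{thm}\label{thm:forms} Let $M$ be a lattice in a real vector
space $W$ of dimension at least $4$, and let $v\in\bbQ M$.  Let $A$ be
a nondegenerate quadratic form on $W$ which is rational on $M$.  Let
$C$ be a nonempty open cone on which $A>0$.  For every prime $p$, let
$K_p$ be a compact subset of $(v+M_p)\setminus\{0\}$, with
$K_p=M_p\setminus pM_p$ for almost all $p$.  Then every sufficiently
large integer which lies in $A(K_p)$ for all $p$ equals $A(x)$ for
some $x\in C\cap(v+M)$.
\end{thm}

This is due to Malyshev \cite{m1,m2}; see \cite{hb,s} for modern
treatments.  In dimension $N$, the circle method counts the solutions
of $A(x)=d$ with an error $O(d^{(N-1)/4+\epsilon})$.  The hypothesis on
the $K_p$ makes the main term at least a constant times
$d^{N/2-1-\epsilon}$.

We end this section with a way to change the signature.  Let $G'$ be a
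subgroup of index $h$ in $G$ which contains a nontrivial rotation, and
let $\phi\co\bbC/G'\to O$ be the quotient map.  The orders of all the
points over $y_1,\dotsc,y_r$ form a signature.  Assign each irregular
entry $e_i$ of $\cP$ to a point over $y_{j(i)}$ at which the local
degree of $\phi$ divides $e_i$, and divide $e_i$ by that local degree.
If the result has admissible degrees, we call it a \emph{lift} of
$\cP$.  A lift has the same $\theta_i$ and the same genus.

\begin{lemma}\label{lemma:lift} $(1)$ If $d'$ is realizable for a lift
of $\cP$, then $hd'$ is realizable for $\cP$.\\
$(2)$ Suppose that $g=0$, that $\phi$ is cyclic and branched over two
of the $y_j$, and that $h$ divides all entries of the corresponding
two partitions.  Then every realizable degree of $\cP$ arises in this
way.
\end{lemma}
\begin{proof} For statement 1, compose with $\phi$.  For statement 2,
put the two points at $0$ and $\infty$.  A realization is then a
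rational function whose divisor is divisible by $h$, so it is an
$h$th power.
\end{proof}

We will use the cyclic coverings given by
$G'=\Lambda\rtimes\mu_{k/h}$.  For $(k,h)=(4,2)$, $(6,3)$ and $(6,2)$
they are branched over the points of orders $\{4,4\}$, $\{3,6\}$ and
$\{2,6\}$, respectively.  Apart from entries equal to $1$, the new
signatures are $(2,2,2,2)$, $(2,2,2,2)$ and $(3,3,3)$.

\section{Periods and the degree}\label{sec:periods}

A \emph{model} for a pattern $\cP$ with $n\ge1$ is a primitive
$k$-differential on a compact Riemann surface $X$ of genus $g$, with
order $k(\theta_i-1)$ at a point $s_i$ for each $i$ and no other zeros
or poles.  Its flat metric has cone angle $2\pi\theta_i$ at $s_i$.  We
fix a model from here through Section~\ref{sec:local}.

Let $\Sigma=\{s_1,\dotsc,s_n\}$, let $\Pi=\pi_1(X\setminus\Sigma)$, and
let $\chi\co\Pi\to\mu_k$ be the linear holonomy.  Let $\hX\to X$ be
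the cyclic branched covering given by $\ker\chi$, and let $\hS$ be the
preimage of $\Sigma$.  Then $\hX$ is a connected translation surface.
Its deck group has a generator $T$ with derivative $\zeta$.

Triangulate $X$ by Euclidean triangles with vertex set $\Sigma$,
allowing identifications on the boundary of a triangle.  Lift the
triangulation to $\hX$.  The operator $\tau=\zeta^{-1}T^*$ acts on
cohomology with coefficients in $\bbC$ or in $\Lambda$.  Set
\[
V=H^1(\hX,\hS;\bbC)^\tau,\qquad W=H^1(\hX;\bbC)^\tau .
\]
An element $u$ of $V$ assigns a vector to each oriented edge, with sum
$0$ around each triangle and with $u(T\epsilon)=\zeta u(\epsilon)$ for
every edge $\epsilon$.  The natural map $V\to W$ is surjective, and we
write it as $u\mapsto\bar u$.

Let $L\subseteq V$ and $W_\Lambda\subseteq W$ consist of the classes
with all values in $\Lambda$.  These are lattices, because the
equations which define $V$ and $W$ have coefficients in the ring
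$\Lambda$.  Let $M\subseteq W_\Lambda$ be the image of $L$.

Using an oriented basis of $\Lambda$, write a complex class as a pair
$(u_1,u_2)$ of real classes, and set
\[
A(u)=\int_{\hX}u_1\wedge u_2,\qquad B(u,v)=A(u+v)-A(u)-A(v).
\]
Then $A$ is a real quadratic form which depends only on the absolute
class.  It is invariant under $\tau$, it is integral on $W_\Lambda$,
and $A(zu)=|z|^2A(u)$ for $z\in\bbC$.

\begin{lemma}\label{lemma:rank} The form $A$ is nondegenerate on $W$,
and the complex dimension of $W$ is $2g-2+n'$.
\end{lemma}
\begin{proof} By Poincar\'e duality $A$ is nondegenerate on
$H^1(\hX;\bbC)$.  It remains so on the fixed space of the finite order
isometry $\tau$.

The complex of $\tau$-invariant cochains on $\hX$ has one dimension for
each face of $X$, each edge, and each vertex with $\theta_i\in\bbZ$.
So its Euler characteristic is $2-2g-n'$.  Since $\zeta\ne1$, it has no
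cohomology in dimensions $0$ and $2$.
\end{proof}

The classes in $V$ for which all triangles are nondegenerate and
positively oriented form an open cone.  Let $U$ be its component which
contains the edge vectors of the model.  Gluing the triangles of a
class $u\in U$ gives a translation surface $\hX_u$ of area $A(u)$, on
which $T$ acts.  The cone angle of $X_u=\hX_u/\langle T\rangle$ at
$s_i$ is continuous in $u$ and is determined modulo $2\pi$ by $\chi$.
So it is always $2\pi\theta_i$.

We call $u\in V$ \emph{integral} if there is a map
$\beta\co\hS\to\bbC/\Lambda$ with these properties:
\begin{itemize}
  \item $\beta\circ T=\zeta\beta$;
  \item $\beta$ takes the points over $s_i$ into $Y_{j(i)}/\Lambda$;
  \item the value of $u$ on an edge from $v$ to $v'$ is congruent to
$\beta(v')-\beta(v)$ modulo $\Lambda$.
\end{itemize}
If $u$ is integral, then so is every element of $u+L$, and
$\bar u\in W_\Lambda$.

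\begin{prop}\label{prop:realize} If $u\in U$ is integral, then $A(u)$
is a realizable degree.  If $V$ contains an integral class, then there
are infinitely many realizable degrees.
\end{prop}
\begin{proof} Map each triangle of $\hX_u$ to $\bbC/\Lambda$ by a
translation which agrees with $\beta$ at the vertices.  These maps
agree along edges, and they conjugate $T$ to multiplication by
$\zeta$.  So they descend to a branched covering $f\co X_u\to O$ which
is a local isometry away from finitely many points.

Each local degree of $f$ is a ratio of cone angles.  We have
$f(s_i)=y_{j(i)}$, with local degree $\theta_ik_{j(i)}=e_i$.  At any
other point, the local degree is the order of its image.  The degree
of $f$ is the ratio of the areas, which is $A(u)$.  This proves the
first statement.

Choose $\delta_0\in L\cap U$.  For every $u\in V$, the class
$u+t\delta_0$ lies in $U$ when $t$ is large, and its area tends to
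infinity.  This proves Proposition~\ref{prop:realize}.
\end{proof}

The next lemma describes how the degree changes.

\begin{lemma}\label{lemma:change} $(1)$ We have
$kW_\Lambda\subseteq M$.\\
$(2)$ For all $\gamma\in H_1(\hX;\bbZ)$ and $\lambda\in\Lambda$ there
is $\delta\in M$ such that
\[
B(w,\delta)=k\det(\lambda,w(\gamma))\quad\text{for all }w\in W.
\]
If $\gamma$ is a lift of a simple closed curve in $X\setminus\Sigma$
with trivial holonomy, then we may take $A(\delta)=0$.
\end{lemma}
\begin{proof} Every $v\in H^1(\hX;\Lambda)$ is the image of a relative
class with coefficients in $\Lambda$.  Hence
$Nv=\sum_{a=0}^{k-1}\tau^av$ lies in $M$.  If $v\in W_\Lambda$, then
$Nv=kv$.  This gives statement 1.

Let $c$ be the integral class with $\int c\wedge\alpha=\alpha(\gamma)$
for all $\alpha$, and let $\delta=N(\lambda c)$.  The definition of $A$
gives $B(w,\lambda c)=\det(\lambda,w(\gamma))$.  Since $\tau$ preserves
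$B$ and fixes $w$, we have $B(w,\delta)=kB(w,\lambda c)$.  In the last
case of the lemma, the curves $T^a\gamma$ are pairwise disjoint.  So
all cup products of their duals vanish, and $A(\delta)=0$.
\end{proof}

\begin{remark}\label{remark:divisors} If $u\in U$ is integral, then the
periods $u(\gamma)$ form a sublattice of $\Lambda$.  For a NET map this
is the sublattice used in \cite{fpp}.  By Lemma~\ref{lemma:change}, the
derivatives of the degree in the directions $\delta$ have greatest
common divisor $k$ times the smaller elementary divisor of this
sublattice.  Admissible degrees are spaced $k$ apart, so we want this
elementary divisor to be prime to $k$.
\end{remark}

Accordingly, let $u$ be integral and let $p$ be a prime dividing $k$.
A \emph{$p$-good curve} for $u$ is a simple closed curve in
$X\setminus\Sigma$ with trivial holonomy whose lifts $\gamma$ satisfy
$u(\gamma)\notin p\Lambda$.

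\section{Lattice representations}\label{sec:reps}

In this section we construct integral classes with good curves.

Lift the triangulation to the universal cover of $X\setminus\Sigma$,
and adjoin its ideal vertices.  A \emph{lattice representation} is a
homomorphism $\rho\co\Pi\to G$ with linear part $\chi$, together with a
$\rho$-equivariant map $D$ from these vertices to $\bbC$ which takes
the vertices over $s_i$ into $Y_{j(i)}$.  Assign to each edge the
difference of the values of $D$ at its ends.  This assignment is
invariant under $\ker\chi$, and it defines an integral class $u\in V$.
For a loop in $\ker\chi$, the period of $u$ on a lift is the
translation vector of its image under $\rho$, up to a root of unity.

Take standard generators of $\Pi$, with $c_i$ a loop about $s_i$ and
\begin{equation}\label{eq:relation}
[a_1,b_1]\dotsm[a_g,b_g]\,c_1\dotsm c_n=1 .
\end{equation}
We may order the $s_i$ as we please.  A lattice representation is given
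by elements $\rho(a_l),\rho(b_l)\in G$ with the correct linear parts
and by points $z_i\in Y_{j(i)}$, subject to \eqref{eq:relation}.  Here
$\rho(c_i)$ is the rotation through $2\pi\theta_i$ about $z_i$.

An \emph{adjustment} adds elements of $\Lambda$ to the $z_i$ and to the
translation parts of $\rho(a_l)$ and $\rho(b_l)$.  If it preserves the
relation, then it does not change $D$ modulo $\Lambda$, and so it
changes $u$ by an element of $L$.  Adding $\lambda$ to $z_i$,
$\rho(a_l)$ or $\rho(b_l)$ changes the translation part of the left
side of \eqref{eq:relation} by a root of unity times
\begin{equation}\label{eq:adjust}
(1-\chi(c_i))\lambda,\qquad(1-\chi(b_l))\lambda\qquad\text{or}\qquad
(1-\chi(a_l))\lambda,
\end{equation}
respectively.  These changes add.

\begin{lemma}\label{lemma:exists} $(1)$ There is a lattice
representation with each $z_i$ in any prescribed coset of $\Lambda$ in
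$Y_{j(i)}$.\\
$(2)$ Suppose that $\theta_1,\theta_2\in\frac12+\bbZ$ and that the
cosets prescribed for $z_1$ and $z_2$ differ.  Then the resulting class
has a $2$-good curve.
\end{lemma}
\begin{proof} Choose the $z_i$ in the prescribed cosets, and choose any
$\rho(a_l)$ and $\rho(b_l)$ with the correct linear parts.  The left
side of \eqref{eq:relation} is then a translation by some vector $t$.

The element $\rho(c_i)$ is conjugate in $G$ to $x_{j(i)}^{e_i}$.  Let
$d$ be admissible.  The entries assigned to $j$ have sum congruent to
$d$ modulo $k_j$.  So in the abelianization of $G$ our translation
equals $(x_1\dotsm x_r)^d=1$.  Hence $t\in(1-\zeta)\Lambda$.

Because $\chi$ is surjective, the coefficients in \eqref{eq:adjust}
generate the ideal $(1-\zeta)\Lambda$.  So an adjustment makes $t=0$.
This proves statement 1.

In statement 2, the loop $c_1c_2$ is represented by a simple closed
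curve.  Its image is the translation by $2(z_1-z_2)\notin2\Lambda$.
This proves Lemma~\ref{lemma:exists}.
\end{proof}

\begin{lemma}\label{lemma:good} Let $u$ be the class of a lattice
representation, and let $p$ be a prime dividing $k$.  In each of the
following cases, $u+L$ contains a class with a $p$-good curve.
\begin{enumerate}
  \item $g\ge2$.
  \item $g=1$, unless $k=6$, $p=2$ and every $2\theta_i$ is an integer.
  \item $g=0$, and the indices can be divided into two sets such that
each set has $\sum\theta_i\in\bbZ$ and contains an $i$ with
$1-\chi(c_i)\notin p\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof} In each case we find a simple closed curve with trivial
holonomy, and an adjustment which preserves \eqref{eq:relation} and
changes the period of that curve by a vector outside $p\Lambda$.  The
curve is then good either before or after the adjustment.

Take a subsurface of $X\setminus\Sigma$ with genus $g$ and one boundary
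component.  On its homology, $\chi$ factors through a primitive
integral linear functional.  The symplectic group is transitive on
these functionals.  So we may choose the generators with $\chi(a_1)=1$
if $g\ge1$, and with $\chi(b_1)=1$ as well if $g\ge2$.

In case 1 we use the curve $a_1$.  By \eqref{eq:adjust}, its
translation vector can be changed freely.

In case 2 we again use $a_1$.  By \eqref{eq:rh}, some $\theta_i$ is
less than $1$.  So the $\chi(c_i)$ generate a group $\langle\xi\rangle$
with $\xi\ne1$.  Add $\lambda=(1-\xi)/(1-\zeta)\in\Lambda$ to
$\rho(a_1)$.  This changes the relator by an element of
$(1-\xi)\Lambda$, which we can cancel by moving the $z_i$.  If $\xi$
generates $\mu_k$, then $\lambda$ is a unit.  If $k=4$ and $\xi=-1$,
then $\lambda=1+\ii$.  If $k=6$,then $\lambda$ is a unit times $1-\xi$.  So $\lambda\notin p\Lambda$
unless $k=6$, $p=2$ and $\xi=-1$.

In case 3, let the two sets be $\{1,\dotsc,h\}$ and
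$\{h+1,\dotsc,n\}$, and use the curve $c_1\dotsm c_h$.  Let $I$ and
$I'$ be the ideals generated by the $1-\chi(c_i)$ over the two sets.
The translation $\rho(c_1\dotsm c_h)$ can be changed by any element of
$I$, and $\rho(c_{h+1}\dotsm c_n)$ by any element of $I'$.  So we can
change the period by any element of $I\cap I'$ and preserve the
relation.  Neither ideal lies in $p\Lambda$, which is a power of a
prime ideal.  Hence $I\cap I'$ does not lie in $p\Lambda$.

This proves Lemma~\ref{lemma:good}.
\end{proof}

\section{From congruences to coverings}\label{sec:local}

In this section we assume that $2g-2+n'\ge2$, and we fix an integral
class $u$.  We first show that only the primes dividing $k$ matter.

\begin{prop}\label{prop:local} For each prime $p$ dividing $k$, let
$K_p$ be a compact subset of $(\bar u+M_p)\setminus\{0\}$.  Then every
sufficiently large integer which lies in all of these sets $A(K_p)$ is
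a realizable degree.
\end{prop}
\begin{proof} By Lemma~\ref{lemma:rank}, the form $A$ is nondegenerate
and $W$ has real dimension at least $4$.

Let $p$ be a prime which does not divide $k$.  Statement 1 of
Lemma~\ref{lemma:change} gives $M_p=(W_\Lambda)_p$, so
$\bar u\in M_p$.  If $w\in W_\Lambda\setminus pW_\Lambda$, then some
period $w(\gamma)$ is not in $p\Lambda$.  Statement 2 of
Lemma~\ref{lemma:change} then provides $\delta\in M$ with $B(w,\delta)$
prime to $p$.  So $B$ is nondegenerate modulo $p$.  A quadratic form
over $\bbF_p$ in at least four variables, with nondegenerate bilinear
form, takes every value at a nonzero vector.  By Hensel's lemma,
$K_p=M_p\setminus pM_p$ satisfies $A(K_p)=\bbZ_p$.

Choose $u_*\in U$ and a linear right inverse $\sigma\co W\to V$ of the
projection with $\sigma(\bar u_*)=u_*$.  There are an open cone $C$
about $\bar u_*$ and $\epsilon>0$ such that, for $x\in C$, the ball of
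radius $\epsilon\|x\|$ about $\sigma(x)$ lies in $U$.  In particular
$A>0$ on $C$.  Let $d$ be a large integer as in the proposition.
Theorem~\ref{thm:forms} gives $x\in C\cap(\bar u+M)$ with $A(x)=d$.

The lattice $L$ meets the kernel of $V\to W$ in a lattice of that
kernel.  So $x$ has a preimage in $u+L$ at bounded distance from
$\sigma(x)$.  When $d$ is large, so is $\|x\|$, and this preimage lies
in $U$.  Proposition~\ref{prop:realize} now proves
Proposition~\ref{prop:local}.
\end{proof}

\begin{cor}\label{cor:all} Suppose that each prime $p$ dividing $k$
satisfies one of the following conditions.
\begin{enumerate}
  \item Some class in $u+L$ has a $p$-good curve.
  \item $k=6$, and the admissible degrees are prime to $p$.
\end{enumerate}
Then every sufficiently large admissible degree is realizable.
\end{cor}
\begin{proof} It suffices to find sets $K_p$ as in
Proposition~\ref{prop:local} for which $A(K_p)$ contains every
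admissible degree.

In case 1, let $v\in u+L$ have a $p$-good curve, with lift $\gamma$.
After adding a large multiple of $p\delta_0$, with
$\delta_0\in L\cap U$, we may assume that $v\in U$.  Then $A(v)$ is
admissible.  Choose $\lambda\in\Lambda$ with $\det(\lambda,v(\gamma))$
prime to $p$, and take $\delta$ from Lemma~\ref{lemma:change} with
$A(\delta)=0$.  Then
\[
A(\bar v+t\delta)=A(v)+kt\det(\lambda,v(\gamma)).
\]
Let $K_p=\bar v+\bbZ_p\delta$.  It omits $0$ because
$B(\bar v+t\delta,\delta)=B(\bar v,\delta)\ne0$.  Moreover
$A(K_p)=A(v)+k\bbZ_p$, as required.

In case 2, choose $v\in(u+L)\cap U$, so that $A(v)$ is admissible and
prime to $p$.  Lemma~\ref{lemma:change} gives $6\omega\bar v\in M$.
Let $K_p=\{(1+6t\omega)\bar v:t\in\bbZ_p\}$.  We have
\[
A((1+6t\omega)\bar v)=A(v)\bigl(1+6(6t^2-t)\bigr).
\]
The map $t\mapsto6t^2-t$ is a bijection of $\bbZ_p$ for $p=2,3$.  So
$A(K_p)=A(v)+6\bbZ_p$.  This proves Corollary~\ref{cor:all}.
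\end{proof}

\section{Positive genus}\label{sec:positive}

This section proves Theorem~\ref{thm:positive} in four steps.
\medskip

\noindent\textsl{Step 1: patterns without a model.}  We go through the
exceptions in Theorem~\ref{thm:strata}, with $m_i=k(\theta_i-1)$.

If $n=0$, then the admissible degrees are the multiples of $k$.  We
realize $d$ by composing an unbranched covering of $\bbC/\Lambda$ of
degree $d/k$ with the projection to $O$.

Suppose that $k=2$ and that the list of orders is $(4)$.  Then there is
one irregular entry, $\theta_1=3$, and the admissible degrees are even.
For $d\ge6$, the cycle $(1\,2\,\dots\,d/2)$ and the transposition
$(1\,2)$ have a $3$-cycle as commutator.  They define a connected
covering of $\bbC/\Lambda$ of degree $d/2$ with a single critical
point, of local degree $3$.  Place the branch value in
$Y_{j(1)}/\Lambda$ and project to $O$.  This realizes $d$.

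Suppose that the list is $(1,-1)$, or that $k=2$ and it is $(3,1)$.
Since $k/k_{j(i)}$ divides $m_i$, both entries lie in partitions with
$k_j=k$, and they are prime to $k$.  Some partition with $k_j>1$ has no
irregular entry, so the admissible degrees are not prime to $k$.
Hence the two entries lie in the same partition.  These are the
patterns (A)--(E).  A realization would pull $dz^k$ back to a
$k$-differential with these orders.  It would be primitive because one
order is $1$.  This contradicts Theorem~\ref{thm:strata}.
\medskip

\noindent\textsl{Step 2: the main case.}  Now let $\cP$ have a model.
If $g=1$, then some $\theta_i<1$, while $\sum\theta_i$ is an integer.
So $n'\ge2$.  Thus $2g-2+n'\ge2$ in every case.
Lemmas~\ref{lemma:exists} and \ref{lemma:good} and
Corollary~\ref{cor:all} show that every large admissible degree is
realizable, unless $g=1$, $k=6$ and all $2\theta_i$ are integers.
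\medskip

\noindent\textsl{Step 3: the remaining patterns.}  Suppose that $g=1$,
$k=6$ and all $2\theta_i$ are integers.  Lemma~\ref{lemma:good} still
handles $p=3$, for the class of any lattice representation.  Let $N$
be the number of odd entries in the partition with $k_j=2$.  The
admissible degrees have the parity of $N$.

If $N$ is odd, then condition 2 of Corollary~\ref{cor:all} holds for
$p=2$.  If $N\ge2$, then we use that $Y_j$ consists of three cosets of
$\Lambda$.  Statement 2 of Lemma~\ref{lemma:exists} gives a class with
a $2$-good curve.  In both cases all large admissible degrees are
realizable.

Let $N=0$.  The entries of the partitions with $k_j=3,6$ are divisible
by $3$, so the admissible degrees are the multiples of $6$.  We lift
$\cP$ through the cyclic covering with $(k,h)=(6,3)$.  Among the four
new partitions with $k_j=2$, only one has odd entries, and it has an
even number of them.  So we obtain a lift with $k=2$ whose admissible
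degrees are the large even integers.  Step 2 and
Lemma~\ref{lemma:lift} finish the proof unless this lift is (A).  That
happens only when $\cP$ is (F).
\medskip

\noindent\textsl{Step 4: the pattern \textup{(F)}.}  Let $f\co X\to O$
be a realization of degree $d$, and pull back the flat metric.  The
holonomy $\rho\co\Pi\to G$ takes $c_1$ and $c_2$ to half-turns about
points of $\Lambda$.  The maps $z\mapsto\pm z+2\lambda$ with
$\lambda\in\Lambda$ form a normal subgroup of $G$ which contains these
half-turns.  The quotient is $(\Lambda/2\Lambda)\rtimes\mu_3$, the
alternating group on four letters.  So $\rho$ induces a homomorphism
from $\pi_1(X)\cong\bbZ^2$ to this group.

If the image were contained in $\Lambda/2\Lambda$, then $f^*(dz^6)$
would be the cube of a quadratic differential with orders $(1,-1)$.
This is impossible.  So the image is abelian and contains an element
of order $3$, and therefore it has index $4$.  Thus $\rho(\Pi)$ lies in
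a subgroup $G'$ of index $4$ in $G$, and $f$ factors through
$\bbC/G'$.  Hence $4$ divides $d$.  Since $6$ divides $d$, so does
$12$.

For the converse, take $G'=2\Lambda\rtimes\mu_6$, of index $4$.  The
point of order $6$ has two preimages, of orders $6$ and $2$, with
local degrees $1$ and $3$.  So (F) has the lifts
\[
[1,3,2^*]\ [3^*]\ [6^*]\qquad\text{and}\qquad[1,2^*]\ [3^*]\ [9,6^*].
\]
By Step 3, the first realizes all large degrees congruent to $0$
modulo $6$, and the second all large degrees congruent to $3$ modulo
$6$.  Lemma~\ref{lemma:lift} gives all large multiples of $12$ for (F).

This proves Theorem~\ref{thm:positive}.\qed

\section{Genus zero}\label{sec:zero}

Now let $g=0$.  Equation~\eqref{eq:rh} says that
$\sum(1-\theta_i)=2$.  Each term is less than $1$, and each integral
term is at most $-1$.  So $n'\ge3$, and $n'=3$ forces $n=3$.

Suppose that the numbers $\exp(2\pi\ii\theta_i)$ generate $\mu_k$.
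Then
\[
\prod_i(z-s_i)^{k(\theta_i-1)}\,dz^k
\]
is a model, for any distinct $s_i\in\bbC$.  Otherwise they generate
$\mu_{k/h}$, where $(k,h)$ is $(4,2)$, $(6,3)$ or $(6,2)$.  In that
case both statements of Lemma~\ref{lemma:lift} apply to the
corresponding cyclic covering, and every lift has a model.

\begin{proof}[Proof of Theorem~\ref{thm:zero}] We begin with statement
1.  A pattern with a model has infinitely many realizable degrees, by
Lemma~\ref{lemma:exists} and Proposition~\ref{prop:realize}.  It
satisfies none of (a), (b) and (c).  A pattern without a model has
infinitely many realizable degrees if it has a lift, and none
otherwise.

It remains to decide when a lift exists.  Let $d$ be admissible.  One
point $y_j$ of order greater than $1$ is not a branch value of the
cyclic covering.  We must divide its irregular entries into $h$ sets,
each with sum congruent to $d/h$ modulo $k_j$.

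For $(k,h)=(4,2)$ we have $k_j=2$, and the number of odd entries is
even.  The division is possible unless there are none and $d/2$ is
odd.  This is (a).

For $(k,h)=(6,3)$ we have $k_j=2$, and the number of odd entries has
the parity of $d$.  The division is possible unless this number is
$1$.  This is (b).

For $(k,h)=(6,2)$ we have $k_j=3$.  The entries have sum congruent to
$d$ modulo $3$, and we need a subset with sum congruent to $-d$.  If
$3$ divides $d$, take the empty set.  Otherwise take one entry
congruent to $-d$ or two entries congruent to $d$.  This fails exactly
when only one entry is prime to $3$.  This is (c).  Statement 1 is
proved.

In statement 2, the hypothesis implies that there is a model and that
$n'\ge4$.  We verify the conditions of Corollary~\ref{cor:all}.  Call
an entry a \emph{half-turn} if $\chi(c_i)=-1$ and a \emph{quarter-turn}
if $\chi(c_i)=\pm\ii$.

Let $k=2$.  Two different partitions contain half-turns.  Statement 2
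of Lemma~\ref{lemma:exists} gives a $2$-good curve.

Let $k=3$.  Among at least four nontrivial cube roots of unity, some
two or three have product $1$.  So case 3 of Lemma~\ref{lemma:good}
applies with $p=3$.

Let $k=4$.  The partition with $k_j=2$ contains a half-turn, and $Y_j$
consists of two cosets.  If there is a second half-turn anywhere, we
can place the two in different cosets and apply
Lemma~\ref{lemma:exists}.  If not, there are at least three
quarter-turns.  Two of them, together with the half-turn if necessary,
have $\sum\theta_i\in\bbZ$.  The complementary set contains a
quarter-turn.  So case 3 of Lemma~\ref{lemma:good} applies with $p=2$.

Let $k=6$.  If the admissible degrees are even, then the partition with
$k_j=2$ contains at least two half-turns.  We place them in different
cosets and obtain a class with a $2$-good curve.  If the admissible
degrees are divisible by $3$, then the irregular entries of the
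partition with $k_j=3$ have $\sum\theta_i\in\bbZ$, and one of them is
prime to $3$.  The complementary set contains a half-turn.  So case 3
of Lemma~\ref{lemma:good} applies with $p=3$, to the class already
chosen.  For a prime which does not divide the admissible degrees, we
use condition 2 of Corollary~\ref{cor:all}.  Statement 2 is proved.

For statement 3, Lemma~\ref{lemma:lift} allows us to assume that there
is a model.  Consider a realization of degree $d$.  Identify its domain
with $X$ by an orientation-preserving homeomorphism which matches the
irregular points.  The linear holonomy is $\chi$, since in genus $0$ it
is determined by the $\theta_i$.  So the developing map gives a lattice
representation.  Its class $u$ is integral, and $A(u)=d$ because this
is the degree of the induced map $\hX\to\bbC/\Lambda$.

The classes $\bar u$ with $u$ integral lie in finitely many cosets of
$M$, because $M$ has finite index in $W_\Lambda$.  Fix one such coset
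and a prime $p$ dividing $k$, and let $Z=\bar u+M_p$.  The real
dimension of $W$ is at least $6$, so $A$ is isotropic over $\bbQ_p$.
If $0\in Z$, then $Z=M_p$ contains a nonzero isotropic vector.  So in
every case $A(Z)=A(Z\setminus\{0\})$.

The map $A$ is open away from $0$.  Hence $A(Z)$ is compact and open,
and it equals $A(K_p)$ for some compact
$K_p\subseteq Z\setminus\{0\}$.  In particular it is a union of residue
classes modulo a power of $p$.  By Proposition~\ref{prop:local} and
the previous paragraphs, a large $d$ is realizable if and only if, for
one of these cosets, it lies in $A(\bar u+M_p)$ for every $p$ dividing
$k$.

This proves Theorem~\ref{thm:zero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zieve}] There are finitely
many patterns to consider.  For large $d$, the hypothesis forces an
irregular entry in every partition with $k_j>1$.  This rules out the
patterns in Table~\ref{tab:exc}.  By Theorems~\ref{thm:positive} and
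\ref{thm:zero}, only the case $g=0$, $n=3$ remains.

In that case there are three partitions with $k_j>1$, and each has one
irregular entry.  Since $\sum\theta_i=1=\sum1/k_{j(i)}$, all three
entries equal $1$.  These are the three listed families.
\end{proof}

\begin{ex}\label{ex:powers} Consider the genus $0$ pattern
\[
[2^*]\ [4^*]\ [1,1,1,5,4^*],
\]
for which $n'=4$.  Its admissible degrees are the multiples of $4$
from $8$ on.  We claim that no power of $2$ is realizable.

Take $G'=(1+\ii)\Lambda\rtimes\mu_4$.  The covering $\bbC/G'\to O$ has
degree $2$, and it is branched over the points which carry the first
two partitions.  By Lemma~\ref{lemma:lift}, a realization of degree
$d$ comes from a realization of degree $d/2$ of a lift.  In the lift,
the entries $1,1,1,5$ are divided between two partitions with $k_j=4$.

If $8$ divides $d$, then each of these partitions has sum divisible by
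$4$.  So all four entries stay together, and the lift is the original
pattern.  Repeating this from a power of $2$, we reach a covering of
degree $4$ with a point of local degree $5$.  This proves the claim.

On the other hand, Theorem~\ref{thm:zero} gives a realizable degree
$d_0$.  Composing with the self-map of $O$ induced by multiplication by
$1+\ii$, and exchanging the two points of order $4$ when necessary,
shows that every $2^ad_0$ is realizable.  Choose $a$ large, let $u\in U$
be an integral class, and apply Proposition~\ref{prop:local} with
$K_2=\{(1+4t)\bar u:t\in\bbZ_2\}$.  If $v$ is the $2$-adic valuation of
$A(u)$, then all large integers congruent to $A(u)$ modulo $2^{v+3}$
are realizable, and so are their multiples by $2^a$.

Now suppose that statement 3 of Theorem~\ref{thm:zero} held, with
modulus $6^b$.  For $a\ge b$, the realizable degrees just found meet
the class of $2^{a'}$ modulo $6^b$ for every $a'\ge b$.  So all large
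powers of $2$ would be realizable, contrary to the claim.  Hence the
hypothesis $n'\ge5$ in statement 3 cannot be weakened to $n'\ge4$.
\end{ex}

\end{document}
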